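\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{trace}

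\title[Composition and change of variables for representations]{Semimartingale representations: composition without integrability conditions and sharp changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the semimartingale representations of \v{C}ern\'y and Ruf so that the composition rule needs no integrability condition and only one derivative of the outer function. For strictly differentiable outer functions, either side of the rule exists as soon as the other does. We then determine which changes of variables such a calculus can accommodate. On the line these are exactly the functions with a locally absolutely continuous derivative; in particular, no extension of the calculus contains Tanaka's formula. In higher dimensions we find all Sobolev spaces of integer order on which the rule holds. The proof includes an It\^o formula, with a pointwise second-order term, for $C^{1,1}$ functions of arbitrary semimartingales.
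\end{abstract}

\maketitle

\section{Introduction}

\begin{quote}
\emph{``By relieving the brain of all unnecessary work, a good notation sets it free to concentrate on more advanced problems\,\dots''}

\hfill --- A.~N.~Whitehead, \emph{An Introduction to Mathematics} (1911)
\end{quote}
\medskip

Let $X$ be a semimartingale and $\xi$ a predictable function. \v{C}ern\'y and Ruf~\cite{CR} interpret the equation $\dd Y_t=\xi_t(\dd X_t)$ as $Y=Y_0+\xi\circ X$, where, up to a modification at predictable jump times,
\begin{equation}\label{eq:emery}
\xi\circ X=D\xi(0)\cdot X+\tfrac12D^2\xi(0)\cdot[X,X]^c+(\xi-D\xi(0)\,\id)\star\mu^X .
\end{equation}
They write $\I(X)$ for the class of functions for which all three terms exist. The usefulness of this notation rests on three rules:
\begin{align}
\zeta\cdot Y&=(\zeta\xi)\circ X &&\text{(integration)},\label{eq:r1}\\
f(Y)-f(Y_0)&=\big(f(Y_-+\xi)-f(Y_-)\big)\circ X &&\text{(change of variables)},\label{eq:r2}\\
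\psi\circ Y&=\psi(\xi)\circ X &&\text{(composition)}.\label{eq:r3}
\end{align}
The composition theorem \cite[Theorem~3.18]{CR} gives \eqref{eq:r3} for $\xi\in\I(X)$ and $\psi\in\I(Y)$ under two further hypotheses. The function $\psi$ must be twice differentiable at zero, and $D\psi(0)$ must be integrable with respect to the second and third terms of \eqref{eq:emery} separately. Without the latter hypothesis even \eqref{eq:r1} leads out of $\I(X)$; see \cite[Examples~4.7 and 4.8]{CR}. Rule \eqref{eq:r2} is obtained for $f\in C^2$. In \cite[Section~6]{CR} the authors propose to lower the smoothness by adding local time terms to \eqref{eq:emery}, leaving open whether the three rules would survive.

One would most like to have all three rules with no side conditions and for all convex $f$. We show that the integrability condition can be removed altogether and that the smoothness can be lowered to a sharp threshold, which lies short of convex functions. To this end we extend $\xi\circ X$ to a class $\J(X)\supset\I(X)$. The two main results are as follows.
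\begin{itemize}[leftmargin=2em]
\item \emph{Composition} (Theorem~\ref{T:comp}). If $\xi\in\J(X)$, $\psi\in\J(Y)$, and $\psi$ is differentiable at zero, then $\psi(\xi)\in\J(X)$ and \eqref{eq:r3} holds. If $\psi$ is strictly differentiable at zero, then $\psi\in\J(Y)$ is equivalent to $\psi(\xi)\in\J(X)$.
\item \emph{Change of variables} (Theorem~\ref{T:range}). For $f:\R\to\R$, rule \eqref{eq:r2} holds universally if and only if $f$ has a locally absolutely continuous derivative. For $d\geq2$, it holds for all continuous $f\in W^{m,p}_\loc(\R^d)$ if and only if
\begin{equation}\label{eq:range}
m>2+\frac{d-1}{p},\qquad\text{or}\qquad m=2+\frac{d-1}{p}\ \text{ and }\ p\in[1,2]\cup\{\infty\}.
\end{equation}
\end{itemize}
The two ``only if'' statements about changes of variables do not depend on our construction. They apply to every calculus that obeys \eqref{eq:r1} and \eqref{eq:r2}. Hence no modification of \eqref{eq:emery} can accommodate $f=|\id|$. Table~\ref{tab} compares the hypotheses.

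\begin{table}[ht]
\caption{Hypotheses for the three rules.}\label{tab}
\footnotesize
\begin{tabular}{llll}
\hline
Rule & In \cite{CR}, class $\I$ & Here, class $\J$ & Statement\\
\hline
\eqref{eq:r1} & $\zeta$ integrable term by term & $\zeta\in L(Y)$; also necessary & Corollary~\ref{C:int}\\
\eqref{eq:r2}, $d=1$ & $f\in C^2$ & $f\in W^{2,1}_\loc$; also necessary & Theorem~\ref{T:range}\\
\eqref{eq:r2}, $d\ge2$ & $f\in C^2$ & $f\in W^{m,p}_\loc$ with \eqref{eq:range}; sharp range & Theorem~\ref{T:range}\\
\eqref{eq:r3} & two derivatives of $\psi$ at zero; & one derivative of $\psi$ at zero & Theorem~\ref{T:comp}\\
& $D\psi(0)$ integrable term by term & &\\
\hline
\end{tabular}
\end{table}

We next describe the earlier work on which we draw. Formula \eqref{eq:emery} originates with \'Emery~\cite{Emery}. A composition rule without side conditions is known for sigma-locally finite variation pure-jump processes \cite[Section~3.2]{CR0} and for the universal class of \cite[Theorem~3.17]{CR}, which is the class used in the sequel \cite{CR3}. Letting divergent integrals cancel after restriction to predictable sets is the idea behind the formal semimartingales of Schwartz~\cite{Schwartz} and the sigma-localization of Kallsen~\cite{Kallsen}. In \cite{CR} it is applied to the last term of \eqref{eq:emery}; we apply it to the whole formula. We also replace the Hessian by the pointwise generator of a Brownian motion. This generator obeys a chain rule on parabolic neighbourhoods of the kind used in optimization by Ben-Tal and Zowe~\cite{BZ}.

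The scalar It\^o formula for $W^{2,1}_\loc$ is classical, as is the semimartingale property of convex functions of semimartingales; see Meyer~\cite{Meyer} and Protter~\cite[Section~IV.7]{Protter}. In several dimensions, the formula of Krylov~\cite[Section~2.10]{Krylov} for Sobolev functions relies on non-degeneracy. Related results include a scalar formula with an abstractly defined second-order term in Cassese~\cite{Cassese}, a weak formula for convex $C^{1,1}$ functions in Cauvin and Mertikopoulos~\cite[Appendix~C]{CM}, a pathwise formula for weakly differentiable functions in Ananova and Cont~\cite{AC}, and the Brownian approach to second derivatives of convex functions in Nguyen~\cite{Nguyen}. Our difficulty is that a degenerate semimartingale may spend all its time in the set where the Hessian does not exist. We deal with it by freezing coefficients at Lebesgue points, a device known from stochastic control \cite{GSZ}. For critical exponents we use plane waves, which Bass~\cite{Bass} applied to Brownian additive functionals.

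Section~\ref{S:2} fixes notation. Section~\ref{S:3} constructs $\J(X)$ and proves the composition theorem. Section~\ref{S:4} treats changes of variables. Section~\ref{S:5} gives examples and counterexamples, and Section~\ref{S:6} states what remains open.

\section{Setup and notation}\label{S:2}

\subsection{Probabilistic quantities}
We work on a filtered probability space satisfying the usual conditions and use the notation of Jacod and Shiryaev~\cite{JS}. Processes take values in Euclidean spaces. This covers the complex-valued setting of \cite{CR}, whose definitions are made through the identification of $\mathbb C$ with $\R^2$.

In every dimension we put $h=\id\,\one_{|\id|\le1}$. For a semimartingale $X$, let $\mu^X$ be its jump measure, $\nu^X$ the compensator, and $X^c$ the continuous local martingale part. Let $B^{X[1]}$ be the drift of the special semimartingale $X[1]=X-(\id-h)*\mu^X$. We shall use repeatedly that
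\begin{equation}\label{eq:unique}
X-X_0\ \text{ is determined by }\ \Delta X,\ X^c,\ \text{and }B^{X[1]}.
\end{equation}
Indeed, if two semimartingales share these data, their difference is a continuous local martingale whose continuous local martingale part vanishes.

A \emph{triplet} $\tau=(b,c,F)$ on $\R^d$ consists of a vector, a symmetric positive semidefinite matrix, and a measure on $\R^d\setminus\{0\}$ that integrates $|\id|^2\wedge1$. We call $\tau$ \emph{pure-jump} if
\[
c=0,\qquad \int(|\id|\wedge1)\,\dd F<\infty,\qquad b=\int h\,\dd F .
\]
A \emph{clock} for $X$ is a predictable increasing process $A$ for which there is a predictable triplet $\tau^X=(b,c,F)$ with
\[
B^{X[1]}=b\cdot A,\qquad [X,X]^c=c\cdot A,\qquad \nu^X(\dd t,\dd x)=F_t(\dd x)\,\dd A_t .
\]
Clocks exist by \cite[II.2.9]{JS}; the activity process $A^X$ of \cite{CR} is one. The abbreviation ``a.e.'' means outside a predictable $(\PP\times A)$--null set. Let $\cG_X$ be the predictable set on which $\tau^X$ is \emph{not} pure-jump. By \cite[II.2.14]{JS}, the triplet is pure-jump a.e.\ on $\{\Delta A>0\}$. Hence, up to a null set, $\cG_X$ is contained in $\cH_X=\{\nu^X(\{\cdot\}\times\R^d)=0\}$.

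\subsection{Predictable functions}
All functions that act on increments are Borel in the space variable and vanish at the origin. Where \cite{CR} allows an undefined value we use the value zero, which changes no representation.

Recall from \cite[Definitions~3.2 and 3.8]{CR} that $\xi\in\I(X)$ if $\xi$ is twice differentiable at zero, $(\PP\times A^X)$--a.e.\ on $\cH_X$, and the three terms of \eqref{eq:emery} exist with $D\xi(0)$ read as $\one_{\cH_X}D\xi(0)$. Here $\eta\star\mu^X$ is a semimartingale such that $\one_{\Gamma_k}\cdot(\eta\star\mu^X)=(\one_{\Gamma_k}\eta)*\mu^X$ for some predictable sets $\Gamma_k\uparrow\Omega\times[0,\infty)$.

\subsection{Three known results}
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} \cite[Lemma~2.2]{Kallsen}. Let $\zeta$ be predictable and bounded on each of the predictable sets $\Gamma_k\uparrow\Omega\times[0,\infty)$. If a semimartingale $Z$ satisfies $\one_{\Gamma_k}\cdot Z=(\one_{\Gamma_k}\zeta)\cdot X$ for all $k$, then $\zeta\in L(X)$ and $Z=Z_0+\zeta\cdot X$.
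\item\label{F2} \cite[Theorem~IV.70 and its corollaries]{Protter}. Let $X$ be scalar with local times $L^a$, and let $\varphi$ be a difference of convex functions with left derivative $\varphi'$. Then
\[
\varphi(X)=\varphi(X_0)+\varphi'(X_-)\cdot X+\frac12\int L^a\varphi''(\dd a)+\sum_{t\le\cdot}\big(\Delta\varphi(X)_t-\varphi'(X_{t-})\Delta X_t\big).
\]
Moreover, $\int L^ag(a)\,\dd a=g(X_-)\cdot[X,X]^c$ for Borel $g\ge0$.
\item\label{F3} \cite[Theorem~5.5]{CJPS}. Let $W$ be a scalar Brownian motion and $\varphi$ a Borel function. If $\varphi(a+W)$ is a semimartingale for every $a\in\R$, then $\varphi$ is a difference of convex functions.
\end{enumerate}

\section{Extended semimartingale representation}\label{S:3}

\subsection{Functions acting on triplets}
This subsection is deterministic. For $\phi:\R^d\to\R^n$ differentiable at zero, put $R_\phi=\phi-D\phi(0)\,\id$. We call $\phi$ \emph{strictly differentiable} at zero if $R_\phi(x)-R_\phi(y)=o(|x-y|)$ as $x,y\to0$. This holds if $\phi$ is $C^1$ near zero or twice differentiable at zero. Let $V_c$ be the range of $c$ and $\gamma_c$ the centred Gaussian law with covariance $c$.

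\begin{definition}[Regularity along a covariance matrix]\label{D:c}
A function $\phi$ is \emph{$c$--regular} if it is differentiable at zero and the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{a} $R_\phi(u)=O(|u|^2)$ as $u\to0$ in $V_c$.
\item\label{b} $\sup\{|R_\phi(u+v)-R_\phi(u)|: u\in V_c,\ |u|\le r,\ |v|\le r^2\}=o(r^2)$ as $r\downarrow0$.
\item\label{c} The limit $\Lambda_c\phi=\lim_{r\downarrow0}r^{-2}\int h(R_\phi(ru))\,\gamma_c(\dd u)$ exists.
\end{enumerate}
\end{definition}

\begin{remark}[Elementary properties]\label{R:c}
Because Gaussian tails are $o(r^2)$, regularity and $\Lambda_c\phi$ depend only on $\phi$ near zero and can be checked componentwise. For $\lambda>0$, regularity along $\lambda c$ is the same as along $c$, and $\Lambda_{\lambda c}=\lambda\Lambda_c$. For $c=0$, regularity means differentiability, and $\Lambda_0\phi=0$. Strict differentiability implies \ref{b}. If $R_\phi=Q+o(|\id|^2)$ on $V_c$, with $Q$ continuous and positively homogeneous of degree two, then \ref{a} and \ref{c} hold with $\Lambda_c\phi=\int Q\,\dd\gamma_c$, by dominated convergence. In particular, a function that is twice differentiable at zero is $c$--regular with $\Lambda_c\phi=\frac12\sum_{i,j}c_{ij}D^2_{ij}\phi(0)$.\qed
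\end{remark}

\begin{lemma}[Second-order chain rule]\label{L:chain}
Let $\phi$ be $c$--regular, and put $\alpha=D\phi(0)$ and $c'=\alpha c\alpha^\top$. Let $\psi$ be differentiable at zero with $\beta=D\psi(0)$, and let $\psi$ satisfy \ref{b} for $c'$. Then $\eta=\psi(\phi)$ is $c$--regular if and only if $\psi$ is $c'$--regular. In that case
\begin{equation}\label{eq:chain}
\Lambda_c\eta=\Lambda_{c'}\psi+\beta\Lambda_c\phi .
\end{equation}
\end{lemma}

\begin{proof}
We have $V_{c'}=\alpha V_c$, $D\eta(0)=\beta\alpha$, and
\begin{equation}\label{eq:R}
R_\eta=R_\psi(\phi)+\beta R_\phi .
\end{equation}
Let $u\in V_c$, $|u|\le r$, and $|v|\le r^2$. Then $\phi(u+v)=\alpha u+w$, where $w=\alpha v+R_\phi(u+v)=O(r^2)$ by \ref{a} and \ref{b} for $\phi$. Apply \ref{b} for $\psi$ with a constant multiple of $r$, and \ref{b} for $\phi$. Uniformly in $u$ and $v$, this gives
\[
R_\eta(u+v)=R_\psi(\alpha u)+\beta R_\phi(u)+o(r^2).
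\]
Hence $\eta$ satisfies \ref{b}. Taking $v=0$ and $r=|u|$, we obtain
\begin{equation}\label{eq:RV}
R_\eta(u)=R_\psi(\alpha u)+\beta R_\phi(u)+o(|u|^2),\qquad u\in V_c .
\end{equation}
Since $\alpha:V_c\to V_{c'}$ has a linear right inverse, \ref{a} for $\eta$ is equivalent to \ref{a} for $\psi$.

The function $e(u)=h(R_\eta(u))-h(R_\psi(\alpha u))-\beta h(R_\phi(u))$ is bounded, and it is $o(|u|^2)$ on $V_c$ by \eqref{eq:RV}. Dominated convergence yields $r^{-2}\int e(ru)\gamma_c(\dd u)\to0$. As $\gamma_{c'}$ is the image of $\gamma_c$ under $\alpha$, condition \ref{c} for $\eta$ is equivalent to \ref{c} for $\psi$, and \eqref{eq:chain} follows.
\end{proof}

\begin{definition}[Image of a triplet]\label{D:tau}
Let $\tau=(b,c,F)$ be a triplet. We call $\phi$ \emph{$\tau$--regular} if at least one of the following holds.
\begin{itemize}
\item[(S)] $\phi$ is $c$--regular and $\int(|R_\phi|\wedge1)\,\dd F<\infty$. Put $\alpha=D\phi(0)$ and $\ell=\Lambda_c\phi$.
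\item[(J)] $\tau$ is pure-jump and $\int(|\phi|\wedge1)\,\dd F<\infty$. Put $\alpha=0$ and $\ell=0$.
\end{itemize}
Let $F^\phi$ be the image of $F$ under $\phi$, with any mass at zero removed. The image of $\tau$ is
\begin{equation}\label{eq:image}
\phi_\#\tau=(b^\phi,c^\phi,F^\phi)=\Big(\alpha b+\ell+\int\big(h(\phi)-\alpha h\big)\,\dd F,\ \ \alpha c\alpha^\top,\ \ F^\phi\Big).
\end{equation}
\end{definition}

The integrand in \eqref{eq:image} is bounded, and under (S) it equals $R_\phi$ near zero, where also $\phi=O(|\id|)$. So $\phi_\#\tau$ is a well-defined triplet in either case. Suppose $\tau$ is pure-jump. Then (S) is equivalent to (J) together with differentiability at zero, and both conventions give $(\int h(\phi)\,\dd F,0,F^\phi)$. Thus the definition is unambiguous, and a $\tau$--regular function that is differentiable at zero always satisfies (S).

\begin{lemma}[Composition of images]\label{L:triplet}
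Let $\phi$ be $\tau$--regular, $\tau'=\phi_\#\tau$, and $\eta=\psi(\phi)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Let $\tau$ be pure-jump or $\psi$ differentiable at zero. If $\psi$ is $\tau'$--regular, then $\eta$ is $\tau$--regular and $\eta_\#\tau=\psi_\#\tau'$.
\item Let $\tau$ be pure-jump or $\psi$ strictly differentiable at zero. If $\eta$ is $\tau$--regular, then $\psi$ is $\tau'$--regular.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau$ is pure-jump, so is $\tau'$. Both regularity conditions then read $\int(|\eta|\wedge1)\,\dd F<\infty$, and both images equal $(\int h(\eta)\,\dd F,0,F^\eta)$.

Otherwise $\phi$, $\psi$, and $\eta$ are differentiable at zero, so regularity means (S) for each of them. In both parts $\psi$ satisfies \ref{b} for $c'=c^\phi$, so Lemma~\ref{L:chain} applies. By \eqref{eq:R}, the integral $\int(|R_\eta|\wedge1)\,\dd F$ is finite if and only if $\int(|R_\psi|\wedge1)\,\dd F^\phi$ is. This proves both regularity claims. The second and third components of the two images clearly agree. The first component of $\psi_\#\tau'$ is
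\[
\beta\Big(\alpha b+\Lambda_c\phi+\int(h(\phi)-\alpha h)\,\dd F\Big)+\Lambda_{c'}\psi+\int\big(h(\eta)-\beta h(\phi)\big)\,\dd F,
\]
which equals $b^\eta$ by \eqref{eq:chain}.
\end{proof}

\subsection{Definition and basic properties}
Fix an $\R^d$--valued semimartingale $X$ with clock $A$ and triplet $\tau^X=(b,c,F)$.

\begin{definition}[Extended representation]\label{D:J}
The class $\J(X)$ consists of the predictable functions $\xi$ that are $\tau^X$--regular a.e.\ and satisfy
\begin{equation}\label{eq:int}
\Big(|b^\xi|+\tr c^\xi+\int(|\id|^2\wedge1)\,\dd F^\xi\Big)\cdot A<\infty .
\end{equation}
For $\xi\in\J(X)$ we set
\begin{equation}\label{eq:def}
\xi\circ X=b^\xi\cdot A+\big(\one_{c\ne0}D\xi(0)\big)\cdot X^c+h(\xi)*(\mu^X-\nu^X)+(\xi-h(\xi))*\mu^X .
\end{equation}
\end{definition}

The processes $D\xi(0)$ and $\Lambda_c\xi$ are limits of sequences of predictable processes; we set them to zero on exceptional null sets. By \eqref{eq:int}, all terms of \eqref{eq:def} exist; see \cite[III.4.5 and II.1.33]{JS} for the two middle ones. Since $b^\xi=\int h(\xi)\,\dd F$ a.e.\ on $\{\Delta A>0\}$, the semimartingale $Y=\xi\circ X$ satisfies
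\begin{equation}\label{eq:data}
\Delta Y=\xi(\Delta X),\qquad Y^c=\big(\one_{c\ne0}D\xi(0)\big)\cdot X^c,\qquad B^{Y[1]}=b^\xi\cdot A .
\end{equation}
In particular, $A$ is a clock for $Y$ and $\tau^Y=\xi_\#\tau^X$.

The definition does not depend on the clock. Indeed, passing from $A$ to $A+A'$ multiplies $\tau^X$ by a predictable factor $\lambda\ge0$. Where $\lambda>0$, regularity is unchanged and the image is multiplied by $\lambda$. Where $\lambda=0$, every function satisfies (J) and the image is zero.

The next proposition expresses \eqref{eq:def} in a form that involves no compensators.

\begin{proposition}[Sigma-localized \'Emery formula]\label{P:emery}
Let $\cH$ be a predictable set that contains $\cG_X$ up to a null set, and let $\xi$ be $c$--regular a.e.\ on $\cH$. Put
\[
\alpha=\one_\cH D\xi(0),\qquad \ell=\one_\cH\Lambda_c\xi,\qquad R=\xi-\alpha\,\id .
\]
For a semimartingale $Y$ with $Y_0=0$ the following are equivalent.
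\begin{enumerate}[label={\rm(\roman*)}]
\item $\xi\in\J(X)$ and $Y=\xi\circ X$.
\item There are predictable sets $\Gamma_k\uparrow\Omega\times[0,\infty)$, on each of which $\alpha$ and $\ell$ are bounded, such that $(\one_{\Gamma_k}|R|)*\mu^X<\infty$ and
\begin{equation}\label{eq:sigma}
\one_{\Gamma_k}\cdot Y=(\one_{\Gamma_k}\alpha)\cdot X+(\one_{\Gamma_k}\ell)\cdot A+(\one_{\Gamma_k}R)*\mu^X .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\rho=\int(|R|\wedge1)\,\dd F$. Almost everywhere, $\xi$ is $\tau^X$--regular if and only if $\rho<\infty$; here (S) applies on $\cH$ and (J) off $\cH$. For a predictable set $\Gamma$,
\[
(\one_\Gamma|R|)*\mu^X<\infty\iff(\one_\Gamma(|R|\wedge1))*\mu^X<\infty\iff(\one_\Gamma\rho)\cdot A<\infty .
\]
Hence each of (i) and (ii) implies $\rho<\infty$ a.e., which we now assume.

Call $\Gamma$ suitable if $\alpha$ and $\ell$ are bounded on $\Gamma$ and $(\one_\Gamma\rho)\cdot A<\infty$. For suitable $\Gamma$, let $Z$ be the right-hand side of \eqref{eq:sigma} with $\Gamma$ in place of $\Gamma_k$. Its middle term is continuous, because $\ell=0$ where $c=0$. Thus
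\[
\Delta Z=\one_\Gamma\xi(\Delta X),\qquad Z^c=(\one_\Gamma\alpha)\cdot X^c,
\]
and
\[
Z[1]=(\one_\Gamma\alpha)\cdot X[1]+(\one_\Gamma\ell)\cdot A+\big(\one_\Gamma(h(\xi)-\alpha h)\big)*\mu^X .
\]
The last term has finite variation and bounded jumps. Compensating it gives $B^{Z[1]}=(\one_\Gamma b^\xi)\cdot A$.

Assume (i). By \eqref{eq:unique} and \eqref{eq:data}, we have $Z=\one_\Gamma\cdot Y$ for every suitable $\Gamma$. The sets $\Gamma_k=\{|\alpha|+|\ell|+\rho\one_{\rho<\infty}\le k\}$ then give (ii).

Assume (ii). The computation above shows that $\one_{\Gamma_k}\cdot Y$ has triplet $\one_{\Gamma_k}\xi_\#\tau^X$. By monotone convergence, \eqref{eq:int} follows from the finiteness of the variation of $B^{Y[1]}$, of $\tr[Y,Y]^c$, and of $(|\id|^2\wedge1)*\nu^Y$. So $\xi\in\J(X)$. As in the previous paragraph, $\one_{\Gamma_k}\cdot(\xi\circ X)=\one_{\Gamma_k}\cdot Y$ for all $k$, whence $\xi\circ X=Y$.
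\end{proof}

\begin{corollary}[Consistency and measure invariance]\label{C:cons}\mbox{}
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\I(X)\subset\J(X)$, and \eqref{eq:def} agrees with \eqref{eq:emery} on $\I(X)$.
\item For predictable $\zeta$, one has $\zeta\,\id\in\J(X)$ if and only if $\zeta\in L(X)$. Then $(\zeta\,\id)\circ X=\zeta\cdot X$.
\item If $\xi\in\J(X)$ under $\PP$ and $\mathsf Q\ll\PP$, then $\xi\in\J(X)$ under $\mathsf Q$, with the same $\xi\circ X$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use Proposition~\ref{P:emery} with $A=A^X$ and $\cH=\cH_X$, together with Remark~\ref{R:c}. For (2), take $\cH=\Omega\times[0,\infty)$, so that $\ell=0$ and $R=0$, and use \ref{F1}.

For (3), Girsanov's theorem \cite[III.3.24]{JS} shows that $A$ remains a clock under $\mathsf Q$, with the same $c$. Apply Proposition~\ref{P:emery} under $\PP$ to the function $\id$ with $\cH=\cG_X$. It shows that $\one_{\Gamma_k\setminus\cH}\cdot X$ is the absolutely convergent sum of its jumps. This persists under $\mathsf Q$, so the $\mathsf Q$--triplet is also pure-jump a.e.\ off $\cH$. The proposition therefore applies to $\xi$ with the same $\cH$ under both measures, and its statement (ii) passes from $\PP$ to $\mathsf Q$.
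\end{proof}

\subsection{Composition of representations}

\begin{theorem}[Composition without integrability conditions]\label{T:comp}
Let $\xi\in\J(X)$ and $Y=Y_0+\xi\circ X$, and let $\psi$ be a predictable function.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Let $\psi$ be differentiable at zero a.e.\ on $\cG_X$. If $\psi\in\J(Y)$, then $\psi(\xi)\in\J(X)$ and
\[
\psi\circ Y=\psi(\xi)\circ X .
\]
\item Let $\psi$ be strictly differentiable at zero a.e.\ on $\cG_X$. Then $\psi\in\J(Y)$ if and only if $\psi(\xi)\in\J(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the clock $A$ for both processes, so that $\tau^Y=\xi_\#\tau^X$. Suppose that $\psi\in\J(Y)$ in the setting of (1), or that $\psi(\xi)\in\J(X)$ in the setting of (2). By Lemma~\ref{L:triplet}, almost everywhere $\psi$ is $\tau^Y$--regular, $\psi(\xi)$ is $\tau^X$--regular, and
\[
\psi_\#\tau^Y=\psi(\xi)_\#\tau^X .
\]
Condition \eqref{eq:int} involves only this common triplet. Hence both memberships hold.

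By \eqref{eq:data}, the two represented processes have the same jumps and the same truncated drift. On $\{c\ne0\}\subset\cG_X$, the derivative of $\psi(\xi)$ at zero is $D\psi(0)D\xi(0)$. By associativity of the stochastic integral, both processes therefore have continuous local martingale part $(\one_{c\neq0}D\psi(0)D\xi(0))\cdot X^c$. Now apply \eqref{eq:unique}.
\end{proof}

Nothing is assumed about $\psi$ off $\cG_X$, so the theorem also contains the pure-jump composition rule of \cite{CR0}. If $\psi\in\J(Y)$, the differentiability in (1) is automatic on $\cG_Y$. Example~\ref{E:lip} shows that it is needed on the rest of $\cG_X$.

\begin{corollary}[Integrals and inverses]\label{C:int}
Let $\xi\in\J(X)$ and $Y=Y_0+\xi\circ X$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item For predictable $\zeta$, one has $\zeta\in L(Y)$ if and only if $\zeta\xi\in\J(X)$. Then \eqref{eq:r1} holds.
\item If $\psi$ is predictable, strictly differentiable at zero, and $\psi(\xi)=\id$, then $\psi\in\J(Y)$ and $X=X_0+\psi\circ Y$.
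\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{T:comp} with Corollary~\ref{C:cons}(2).
\end{proof}

Unlike \cite[Corollary~3.23]{CR}, part (2) needs no lower bound on the singular values of $D\xi(0)$.

\begin{remark}[For smooth functions the extension is forced]
Let $\eta\in\J(X)$ be twice differentiable at zero. Let $\zeta$ be the smallest positive integer such that $|D\eta(0)|+|D^2\eta(0)|\le\zeta$ and $\int(|R_\eta/\zeta|\wedge1)\,\dd F\le1$. It exists a.e.\ and is predictable. Then $\xi=\eta/\zeta$ belongs to $\I(X)$, and $\zeta\in L(\xi\circ X)$ by Corollary~\ref{C:int}. Hence every extension of \eqref{eq:emery} that obeys \eqref{eq:r1} for all integrable $\zeta$ contains $\eta$ and gives it the value \eqref{eq:def}.\qed
\end{remark}

\section{Changes of variables}\label{S:4}

\subsection{An It\^o formula without a Hessian}
Let $\cU\subset\R^d$ be open, $f:\cU\to\R^n$ continuously differentiable, and $X,X_-\in\cU$. Put
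\[
\xi^{f,X}=f(X_-+\id)-f(X_-),\qquad R^f=\xi^{f,X}-Df(X_-)\,\id ,
\]
with $\xi^{f,X}(x)=0$ if $X_-+x\notin\cU$.

\begin{definition}[Admissible functions]\label{D:adm}
We say that \emph{It\^o's formula holds for $(f,X)$} if $\xi^{f,X}$ is $c$--regular a.e., $|\Lambda_c\xi^{f,X}|\cdot A+|R^f|*\mu^X<\infty$, and
\begin{equation}\label{eq:ito}
f(X)=f(X_0)+Df(X_-)\cdot X+\Lambda_c\xi^{f,X}\cdot A+R^f*\mu^X .
\end{equation}
We call $f$ \emph{admissible} if it is $C^1$ and this is so for every semimartingale $X$ with $X,X_-\in\cU$, on every filtered probability space.
\end{definition}

\begin{proposition}[Representation of a change of variables]\label{P:rule}
Let $f$ be admissible, $\xi\in\J(X)$, and $Y=Y_0+\xi\circ X$ with $Y,Y_-\in\cU$. Then $f(Y_-+\xi)-f(Y_-)\in\J(X)$ and \eqref{eq:r2} holds.
\end{proposition}

\begin{proof}
Proposition~\ref{P:emery} with $\cH=\Omega\times[0,\infty)$ gives $\xi^{f,Y}\in\J(Y)$ and $\xi^{f,Y}\circ Y=f(Y)-f(Y_0)$. Apply Theorem~\ref{T:comp} with $\psi=\xi^{f,Y}$.
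\end{proof}

\begin{remark}[Localization]\label{R:loc}
Admissibility can be checked componentwise, so from now on $f$ is real-valued. It is also a local property: it suffices that $f$ agree with an admissible function on $\R^d$ near each compact subset of $\cU$. Indeed, $\{X_s,X_{s-}:s\le t\}$ is a compact subset of $\cU$. On the event that it lies in a given compact set, all terms of \eqref{eq:ito} for the two functions agree on $[0,t]$.\qed
\end{remark}

Write $C=\tr[X,X]^c$. When $|R^f|*\mu^X<\infty$, define the continuous process
\[
K^f=f(X)-f(X_0)-Df(X_-)\cdot X-R^f*\mu^X .
\]
The main step is to show that the density of $K^f$ depends only on the position $X_-$ and the covariance $c$.

\begin{lemma}[Identification of the second-order term]\label{L:id}
Let $f\in C^1(\R^d)$. Assume that $|R^f|*\mu^X<\infty$ and $K^f=k\cdot C$ for a predictable $k$ with $|k|\cdot C<\infty$. Assume also that there is a predictable process $\Theta$, finite $(\PP\times C)$--a.e., such that
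\[
|Df(X_-+y)-Df(X_-)|\le\Theta|y|,\qquad y\in\R^d .
\]
Then It\^o's formula holds for $(f,X)$.
\end{lemma}

\begin{proof}
Condition \ref{b} holds because $f$ is $C^1$. On $\{c=0\}$, the function $\xi^{f,X}$ is $c$--regular with $\Lambda_c\xi^{f,X}=0$. On $\{\Theta<\infty\}$ we have $|R^f(y)|\le\Theta|y|^2/2$. There \ref{a} holds, and the truncation $h$ may be dropped from \ref{c}. Since $C=(\tr c)\cdot A$, it remains to show that, with $\tilde c=c/\tr c$,
\begin{equation}\label{eq:goal0}
\lim_{s\downarrow0}\frac1s\int R^f(\sqrt s\,u)\,\gamma_{\tilde c}(\dd u)=k,\qquad(\PP\times C)\text{--a.e.}
\end{equation}
On $\{\Theta<\infty\}$ the integral is continuous in $s$, so the exceptional set is predictable.

\emph{Step 1: normalization.} Statement \eqref{eq:goal0} is invariant under the continuous time change inverse to $t\mapsto t+C_t$. We may thus assume $\dd C_t=\lambda_t\dd t$ with $\lambda$ predictable and $0\le\lambda\le1$. Put $a=\lambda\tilde c$ and $\kappa=\lambda k$. By scaling and Fubini's theorem, it suffices to show that for Lebesgue-almost every $t$,
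\begin{equation}\label{eq:goal}
\lim_{s\downarrow0}\frac1s\int R^f_t(\sqrt s\,u)\,\gamma_{a_t}(\dd u)=\kappa_t\qquad\text{almost surely on }\{\Theta_t<\infty\}.
\end{equation}

After adjoining an independent Brownian motion, we can write $M=X^c=\sqrt a\cdot W$ for a $d$--dimensional Brownian motion $W$. Let $J=X-X_0-M$. For $j\in\N$ put
\[
N^j=(\id\,\one_{|\id|\le1/j})*(\mu^X-\nu^X),\qquad V^j=J-N^j,\qquad U^j=(|\id|^2\one_{|\id|\le1/j})*\nu^X .
\]
The process $V^j$ has finite variation. The pathwise derivatives $\dot U^j$ decrease in $j$, and $\int_0^T\dot U^j_t\,\dd t\le U^j_T\to0$ for each $T$. By Lebesgue's differentiation theorem and Fubini's theorem, almost every $t$ has the following properties almost surely:
\begin{itemize}[leftmargin=2em]
\item $\Delta X_t=0$, and the pure-jump increasing process $|R^f|*\mu^X$ has derivative zero at $t$;
\item $t$ is a Lebesgue point of $\kappa$ and of $\sqrt a$;
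\item each $U^j$ and the variation of each $V^j$ have finite derivatives at $t$, and $\dot U^j_t\to0$.
\end{itemize}
Fix such a $t$.

\emph{Step 2: rescaling at random scales.} Let $s_n$ be any $\F_t$--measurable random variables with $0<s_n\le1/n$. For a process $Z$ put
\[
Z^{(n)}_v=\frac{Z_{t+s_nv}-Z_t}{\sqrt{s_n}},\qquad v\in[0,1].
\]
Each $t+s_nv$ is a stopping time, and we use the filtration $(\F_{t+s_nv})_{v}$. In this filtration $W^{(n)}$ is a Brownian motion, independent of $\F_t$. Moreover, $M^{(n)}$ is a continuous martingale with $\tr[M^{(n)},M^{(n)}]_1\le1$. By the Lebesgue point property and bounded convergence, $M^{(n)}_1-\sqrt{a_t}\,W^{(n)}_1\to0$ in $L^2$.

We claim that for predictable row vectors $H^n$ with $\sup_v|H^n_v|$ bounded in probability,
\begin{equation}\label{eq:small}
\sup_{v\le1}\big|H^n\cdot J^{(n)}_v\big|\to0\qquad\text{in probability}.
\end{equation}
By truncation we may assume $|H^n|\le1$. For fixed $j$, the variation of $(V^j)^{(n)}$ is $O(\sqrt{s_n})$ almost surely. Lenglart's inequality \cite[I.3.30]{JS} gives, for $\varepsilon,\delta>0$,
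\[
\PP\Big[\sup_{v\le1}\big|H^n\cdot(N^j)^{(n)}_v\big|\ge\varepsilon\Big]\le\frac{\delta}{\varepsilon^2}+\PP\Big[\frac{U^j_{t+s_n}-U^j_t}{s_n}\ge\delta\Big].
\]
The upper limit of the right-hand side is at most $\delta/\varepsilon^2+\PP[\dot U^j_t\ge\delta]$. Letting $j\to\infty$ and then $\delta\downarrow0$ proves \eqref{eq:small}. In particular, in probability,
\begin{equation}\label{eq:close}
\sup_{v\le1}|J^{(n)}_v|\to0\qquad\text{and}\qquad X^{(n)}_1-\sqrt{a_t}\,W^{(n)}_1\to0 .
\end{equation}

\emph{Step 3: convergence in $L^1$.} Fix $l\in\N$ and let $E=\{\Theta_t+|\kappa_t|\le l\}\in\F_t$. The $\F_t$--measurable random functions $f_n(y)=\one_ER^f_t(\sqrt{s_n}\,y)/s_n$ satisfy
\begin{equation}\label{eq:fn}
f_n(0)=0,\qquad |Df_n(y)|\le l|y|,\qquad |f_n(y)-f_n(y')|\le l(|y|+|y'|)|y-y'| .
\end{equation}
Write out the definition of $K^f$ on $(t,t+s_n]$, subtract $Df(X_t)(X_{t+s_n}-X_t)$, and divide by $s_n$. This gives
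\[
f_n(X^{(n)}_1)=Df_n(X^{(n)}_-)\cdot X^{(n)}_1+\frac{\one_E}{s_n}\Big(\int_t^{t+s_n}\kappa_v\,\dd v+\sum_{t<v\le t+s_n}R^f_v(\Delta X_v)\Big).
\]
The last term tends to $\one_E\kappa_t$ almost surely.

Let $H^n=Df_n(X^{(n)}_-)\one_{|J^{(n)}_-|\le1}$. Then $|H^n|\le l(1+|M^{(n)}|)$, and $H^n=Df_n(X^{(n)}_-)$ on all of $[0,1]$ with probability tending to one. From \eqref{eq:small}--\eqref{eq:fn} we conclude that
\[
f_n\big(\sqrt{a_t}\,W^{(n)}_1\big)-H^n\cdot M^{(n)}_1-\one_E\kappa_t\to0\qquad\text{in probability}.
\]
Each of the three terms is bounded in $L^2$, so the convergence holds in $L^1$. The middle term has zero conditional mean given $\F_t$. Conditioning on $\F_t$ therefore yields $e(s_n)\to0$ in $L^1$, where
\[
e(s)=\one_E\Big|\frac1s\int R^f_t(\sqrt s\,u)\,\gamma_{a_t}(\dd u)-\kappa_t\Big| .
\]

\emph{Step 4: almost sure convergence.} The random function $e$ is bounded, continuous on $(0,\infty)$, and $\F_t$--measurable. Enumerate the rationals, and let $s_n$ be the first one in $(0,1/n]$ with $e(s_n)\ge\frac12\sup_{s\le1/n}e(s)$. Step~3 applies to this choice and gives $\limsup_{s\downarrow0}e(s)=0$ almost surely. Since $l$ was arbitrary, \eqref{eq:goal} follows.
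\end{proof}

For a locally integrable $g$ on $\R$, let $g^*(a)=\sup_{r>0}\frac1{2r}\int_{a-r}^{a+r}|g|$ be its maximal function. The norm of a Hessian is the operator norm.

\begin{theorem}[It\^o formula under a mixed-norm bound]\label{T:ito}
Let $f\in C^1(\cU)\cap W^{2,1}_\loc(\cU)$. Assume that for each compact subset of $\cU$ there is a non-negative $g\in L^1(\R)$ such that, almost everywhere on that set,
\begin{equation}\label{eq:mixed}
|D^2f(x)|\le\min_{1\le j\le d}g(x_j).
\end{equation}
Then $f$ is admissible. In particular, every function with a locally Lipschitz gradient is admissible.
\end{theorem}

\begin{proof}
The hypothesis is preserved under multiplication by a smooth cut-off. By Remark~\ref{R:loc}, we may assume that $f$ has compact support in $\cU=\R^d$ and that \eqref{eq:mixed} holds on $\R^d$ with a Borel $g$. We verify the assumptions of Lemma~\ref{L:id}.

Let $u$ be a convex $C^1$ function with bounded gradient. Then $u(X)-u(X_0)-Du(X_-)\cdot X$ is non-decreasing. This follows from the classical It\^o formula for mollifications of $u$ and from dominated convergence for stochastic integrals. The jumps of this process are $R^u(\Delta X)\ge0$. Hence $R^u*\mu^X<\infty$ and $K^u$ is non-decreasing.

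Choose $\varphi$ with $\varphi''=g$ and put $\Phi(x)=\sum_j\varphi(x_j)$. By \eqref{eq:mixed}, the functions $\Phi\pm f$ are convex. Therefore $|R^f|\le R^\Phi$, and the processes $K^\Phi\pm K^f$ are non-decreasing. By \ref{F2},
\[
K^\Phi=\frac12\sum_{j}g(X^j_-)\cdot[X^j,X^j]^c .
\]
It follows that $|R^f|*\mu^X<\infty$ and $K^f=k\cdot C$ with $k$ predictable; see \cite[I.3.13]{JS}.

Next we claim that, for all $x,y\in\R^d$ and all $j$,
\begin{equation}\label{eq:pl}
|Df(x+y)-Df(x)|\le5\,g^*(x_j)\,|y| .
\end{equation}
A mollification $f_\varepsilon$ satisfies $|D^2f_\varepsilon(z)|\le g_\varepsilon(z_j)$ for all $z$, where $g_\varepsilon$ is a mollification of $g$. Let $r=|y|>0$ and $|a|\le r$. Go from $x$ along the $j$--th axis to the hyperplane $\{z_j=x_j+a\}$, then within that hyperplane, then along the $j$--th axis to $x+y$. This gives
\[
|Df_\varepsilon(x+y)-Df_\varepsilon(x)|\le2\int_{-r}^rg_\varepsilon(x_j+s)\,\dd s+r\,g_\varepsilon(x_j+a).
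\]
Average over $a\in[-r,r]$ and let $\varepsilon\downarrow0$ to obtain \eqref{eq:pl}.

Put $\Theta=5\min_jg^*(X^j_-)$. Since $g^*$ is finite Lebesgue-almost everywhere, \ref{F2} shows that $\{\Theta=\infty\}$ is null for each $[X^j,X^j]^c$, hence for $C$. Lemma~\ref{L:id} now applies.
\end{proof}

\subsection{Critical Sobolev exponents}
At a critical exponent the Hessian may blow up along a whole line, so that \eqref{eq:mixed} fails. A different argument covers this case.

\begin{proposition}[Superposition of plane waves]\label{P:crit}
Let $d\ge2$, $1<p\le2$, and $m=2+(d-1)/p\in\N$. Then every continuous $f\in W^{m,p}_\loc(\R^d)$ is admissible.
\end{proposition}

\begin{proof}
By Remark~\ref{R:loc} we may assume $f\in W^{m,p}(\R^d)$. This space embeds in $C^1$, because $m-d/p=2-1/p>1$. Let $S$ be the unit sphere. For a locally integrable $G$ on $S\times\R$ define the $C^1$ function
\[
f_G(x)=\int_S\int_0^{\theta^\top x}(\theta^\top x-a)\,G(\theta,a)\,\dd a\,\dd\theta .
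\]
It satisfies $|Df_G|\le\|G\|_{L^1}$ and
\begin{equation}\label{eq:wave}
R^{f_G}(y)=\int_S(\theta^\top y)^2\int_0^1(1-s)\,G\big(\theta,\theta^\top X_-+s\,\theta^\top y\big)\,\dd s\,\dd\theta .
\end{equation}

\emph{Step 1: $f-f_G$ is affine for some $G\in L^p(S\times\R)$.} Let $\mathcal Ru(\theta,a)$ be the integral of $u$ over the hyperplane $\{\theta^\top x=a\}$, and let $|\nabla|^s$ be the Fourier multiplier with symbol $|\cdot|^s$. We use the smoothing estimate
\begin{equation}\label{eq:radon}
\big\|\mathcal R|\nabla|^{(d-1)(1-1/p)}u\big\|_{L^p(S\times\R)}\le\mathrm{const}\,\|u\|_{L^p(\R^d)};
\end{equation}
see Strichartz~\cite{Strichartz} for estimates of this type. To obtain it, consider $T_z=\mathcal R|\nabla|^{z(d-1)/2}$. For $\operatorname{Re}z=1$, this operator is bounded on $L^2$ by Plancherel's theorem in polar coordinates. For $\operatorname{Re}z=0$, it maps the Hardy space $H^1$ to $L^1$ with polynomially growing norm, since imaginary powers of $|\nabla|$ do so and $\mathcal R$ is bounded on $L^1$. Analytic interpolation \cite[Section~5]{FS} at $z=2-2/p$ gives \eqref{eq:radon}.

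Suppose first that the Fourier transform of $f$ is smooth with compact support in $\R^d\setminus\{0\}$. Fourier inversion in polar coordinates gives $f(x)=\int_S\Psi(\theta,\theta^\top x)\,\dd\theta$, where $\Psi$ is a constant multiple of $\mathcal R|\nabla|^{d-1}f$. Put $G=\partial_a^2\Psi$, a constant multiple of $\mathcal R|\nabla|^{d+1}f$. Taylor's formula yields $f=f(0)+Df(0)\,\id+f_G$. Since $d+1=m+(d-1)(1-1/p)$, estimate \eqref{eq:radon} with $u=|\nabla|^mf$ gives $\|G\|_{L^p}\le\mathrm{const}\,\|f\|_{W^{m,p}}$. Such $f$ are dense in $W^{m,p}(\R^d)$, and the claim follows.

Multiplying $G$ by $\one_{|a|\le l}$ does not change $f_G$ on the ball of radius $l$. It thus suffices to treat $f=f_G$ for a Borel $G\in L^p$ with bounded support.

\emph{Step 2: the integrated identity.} For a Borel $H\in L^1(S\times\R)$ put
\[
\ell_H=\frac12\int_SH(\theta,\theta^\top X_-)\,\theta^\top c\,\theta\,\dd\theta .
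\]
We claim that, with the last two terms absolutely convergent,
\begin{equation}\label{eq:H}
f_H(X)=f_H(X_0)+Df_H(X_-)\cdot X+\ell_H\cdot A+R^{f_H}*\mu^X .
\end{equation}
For continuous $H$ with compact support, this is the classical It\^o formula. The identity is stable under bounded pointwise convergence of functions supported in a fixed compact set. Indeed, $Df_H$ then converges uniformly, while $\ell_H$ and $R^{f_H}$ are dominated by multiples of $\tr c$ and $|\id|^2$. So \eqref{eq:H} holds for bounded Borel $H$ with bounded support. Monotone convergence extends it to all integrable $H$ with values in $[0,\infty]$, where $0\cdot\infty=0$. The last two terms are then non-negative, and they are finite because the other terms are. Linearity gives the claim.

\emph{Step 3: regularity.} Let $H(\theta,a)=G(\theta,\cdot)^*(a)$ if $a$ is a Lebesgue point of $G(\theta,\cdot)$, and $H(\theta,a)=\infty$ otherwise. Since $p>1$, the maximal inequality gives $H\in L^p$. Step~2, applied to $H\one_{|a|\le l}$ for each $l\in\N$, shows that $\ell_H<\infty$ a.e.

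Fix a point $(\omega,t)$ where $\ell_H<\infty$. For almost every $\theta$ with $c\theta\ne0$, the number $\theta^\top X_-$ is a Lebesgue point of $G(\theta,\cdot)$. For $u\in V_c$ we have $(\theta^\top u)^2\le\mathrm{const}\,|u|^2\,\theta^\top c\,\theta$. The inner integral in \eqref{eq:wave} is bounded in modulus by $2H(\theta,\theta^\top X_-)$. Dominated convergence therefore yields
\[
R^{f_G}(u)=\frac12\int_S(\theta^\top u)^2\,G(\theta,\theta^\top X_-)\,\dd\theta+o(|u|^2),\qquad u\in V_c .
\]
By Remark~\ref{R:c}, the function $\xi^{f_G,X}$ is $c$--regular with $\Lambda_c\xi^{f_G,X}=\ell_G$. Now \eqref{eq:H} for $G$ is \eqref{eq:ito}.
\end{proof}

\subsection{The sharp range}
To show that no other construction does better, we ask only for a small part of the rules \eqref{eq:r1} and \eqref{eq:r2}.

\begin{definition}[Calculus for a function]\label{D:calc}
Let $f:\R^d\to\R$ be Borel and $W$ a scalar Brownian motion started at zero. A \emph{calculus for $f$} is a map $\xi\mapsto\xi\bullet W$ from some class $\K$ of predictable functions to semimartingales started at zero, with the following properties.
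\begin{enumerate}[label=(K\arabic*),leftmargin=3em]
\item\label{K1} For $v\in\R^d$, one has $v\,\id\in\K$ and $(v\,\id)\bullet W=vW$.
\item\label{K2} For $\xi\in\K$ and a predictable set $\Gamma$, one has $\one_\Gamma\xi\in\K$ and $(\one_\Gamma\xi)\bullet W=\one_\Gamma\cdot(\xi\bullet W)$.
\item\label{K3} For $\R^d$--valued $\xi\in\K$, $x\in\R^d$, and $Y=x+\xi\bullet W$, the function $f(Y_-+\xi)-f(Y_-)$ belongs to $\K$ and is mapped to $f(Y)-f(x)$.
\end{enumerate}
\end{definition}

By Corollaries~\ref{C:cons} and \ref{C:int} and Proposition~\ref{P:rule}, the class $\J(W)$ provides a calculus for every admissible $f$.

\begin{proposition}[Obstruction from local time]\label{P:no}
If a calculus for $f$ exists, then for all $x,v\in\R^d$ the function $\varphi(a)=f(x+av)$ has a locally absolutely continuous derivative.
\end{proposition}

\begin{proof}
By \ref{K1} and \ref{K3}, the process $\varphi(a+W)$ is a semimartingale for each $a$. By \ref{F3}, $\varphi$ is a difference of convex functions. Moreover, $\eta=\varphi(W+\id)-\varphi(W)$ belongs to $\K$, with $\eta\bullet W=\varphi(W)-\varphi(0)$.

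Let $N\subset\R$ be a Borel set of Lebesgue measure zero, and put $\Gamma=\{W\notin N\}$. By \ref{K2}, the function $\xi=\one_\Gamma v\,\id$ also satisfies $\xi\bullet W=vW$. Applying \ref{K3} to this $\xi$, and then \ref{K2} to $\eta$, we obtain
\[
\varphi(W)-\varphi(0)=(\one_\Gamma\eta)\bullet W=\one_\Gamma\cdot\varphi(W).
\]
Since $\dd L^a$ is carried by $\{W=a\}$, formula \ref{F2} gives
\[
0=\one_{W\in N}\cdot\varphi(W)_1=\frac12\int_NL^a_1\,\varphi''(\dd a).
\]
Apply this to the intersections of $N$ with the two sets of a Hahn decomposition of $\varphi''$. As $\E[L^a_1]>0$ for all $a$, we get $|\varphi''|(N)=0$. Thus $\varphi''$ is absolutely continuous.
\end{proof}

\begin{theorem}[Sharp range of the change of variables rule]\label{T:range}\mbox{}
\begin{enumerate}[label={\rm(\arabic*)}]
\item For a Borel function $f:\R\to\R$, the following are equivalent: $f$ is admissible; a calculus for $f$ exists; $f$ has a locally absolutely continuous derivative.
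\item Let $d\ge2$, $m\in\N$, and $p\in[1,\infty]$. If \eqref{eq:range} holds, every continuous $f\in W^{m,p}_\loc(\R^d)$ is admissible. Otherwise there is a continuous $f\in W^{m,p}_\loc(\R^d)$ for which no calculus exists.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{P:no} and Theorem~\ref{T:ito}, since for $d=1$ condition \eqref{eq:mixed} only says that $f''$ is locally integrable.

For (2), assume first \eqref{eq:range}. We may take $f$ with compact support. If $p=\infty$, the gradient is Lipschitz and Theorem~\ref{T:ito} applies. The critical case with $1<p\le2$ is Proposition~\ref{P:crit}. In the remaining cases, either $(m-2)p>d-1$, or $p=1$ and $m=d+1$. Then $W^{m,p}(\R^d)\subset C^1$ and $W^{m-2,p}(\R^{d-1})\subset L^\infty$. Apply the second embedding to $D^2f$ on almost every hyperplane $\{x_j=a\}$. This gives $|D^2f(x)|\le g_j(x_j)$ with $g_j\in L^p(\R)$ compactly supported. So \eqref{eq:mixed} holds with $g=\sum_jg_j$, and Theorem~\ref{T:ito} applies again.

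Now assume that \eqref{eq:range} fails. Write $x=(x_1,x')$, and choose a smooth $\chi$ supported in the unit ball of $\R^{d-1}$ with $\chi(0)=1$. Consider the continuous function
\[
f(x)=\sum_{k\ge1}k^{-1/2}\,4^{-k}\cos(2^kx_1)\,\chi(2^kx').
\]
On a bounded set, the $k$--th term has $W^{m,p}$ norm $O(2^{k(m-2-(d-1)/p)})$. Hence $f\in W^{m,p}_\loc$ if $m<2+(d-1)/p$.

Suppose instead that $m=2+(d-1)/p$ with $2<p<\infty$, so that $m\ge3$. On the shell $\{2^{-n-1}<|x'|\le2^{-n}\}$ only the terms with $k\le n$ contribute. The moduli of their derivatives up to order $m$ sum to $O(n^{-1/2}2^{n(m-2)})$. The $p$--th power of this bound has integral $O(n^{-p/2})$ over a bounded part of the shell. This is summable in $n$, so the series again converges in $W^{m,p}_\loc$.

Finally, the distributional second derivative of $a\mapsto f(a,0)$ is $-\sum_kk^{-1/2}\cos(2^ka)$. A lacunary Fourier series of an integrable function has square-summable coefficients \cite[Section~V.6]{Zygmund}. Hence this distribution is not locally integrable, and Proposition~\ref{P:no} rules out a calculus for $f$.
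\end{proof}

\section{Examples and counterexamples}\label{S:5}

\begin{example}[Cancellation of divergent terms]
In \cite[Example~4.7]{CR}, one has $X_t=W_t-3t^{1/3}$, $\xi_t=\id+t^{-2/3}\id^2$, and $\psi_t=t^{-1/3}\id$ for $t>0$. Then $\xi\circ X=W$. The composition $\eta_t=t^{-1/3}\id+t^{-1}\id^2$ is not in $\I(X)$, because the first two terms of \eqref{eq:emery} diverge. With the clock $A_t=t$, however, $b^\eta_t=-t^{-1}+t^{-1}=0$ and $c^\eta_t=t^{-2/3}$. So $\eta\in\J(X)$ and $\eta\circ X=\int_0^\cdot t^{-1/3}\dd W_t=\psi\circ W$.\qed
\end{example}

\begin{example}[New functions that work for every semimartingale]
Let $\xi=\alpha\,\id+Q+o(|\id|^2)$ be deterministic and time-constant, with $Q$ continuous and positively homogeneous of degree two. Condition \ref{b} follows from the uniform continuity of $Q$ on bounded sets. By Remark~\ref{R:c} and Proposition~\ref{P:emery}, $\xi\in\J(X)$ for every $X$. For scalar $X$, for instance,
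\[
(\id^+)^2\circ X=\tfrac12[X,X]^c+\sum_{t\le\cdot}\big((\Delta X_t)^+\big)^2 .
\]
Among changes of variables, Theorem~\ref{T:ito} covers the squared distance to any non-empty closed convex set. It also covers $|\id|^q$ on $\R^d$ for every $q>1$, since $|x|^{q-2}\le\min_j|x_j|^{q-2}$ when $q<2$. By Proposition~\ref{P:no}, the value $q=1$ cannot be reached.\qed
\end{example}

\begin{example}[A Lipschitz outer function is not enough]\label{E:lip}
Let $X$ be a planar Brownian motion, $\xi(x)=(x_1^2-x_2^2,\,2x_1x_2)$, and $\psi=|\id|$. Both $\xi$ and the zero function represent the zero process. Their compositions with $\psi$ are the smooth functions $|\id|^2$ and $0$, which represent $t\mapsto2t$ and $0$. So no value of $\psi\circ0$ is compatible with \eqref{eq:emery} and \eqref{eq:r3}. Differentiability in Theorem~\ref{T:comp}(1) thus cannot be relaxed to Lipschitz continuity and convexity, whatever extension of \eqref{eq:emery} one uses. The outer function in the related \cite[Example~4.11]{CR} is not Lipschitz.\qed
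\end{example}

\begin{example}[Strictness matters for the converse]
Let $X=W$, $\xi(x)=(x,0)$, and $\psi(y)=y_1|y_2|^{1/2}$. Then $\psi$ is differentiable at zero and $\psi(\xi)=0\in\J(X)$. But $\psi(r,r^2)-\psi(r,0)=r^2$ violates \ref{b}, so $\psi\notin\J(\xi\circ X)$.\qed
\end{example}

\section{Concluding remarks}\label{S:6}
In $\J(X)$, any finite chain of stochastic integrations, admissible changes of variables, and representations by functions differentiable at zero collapses to a single representing function. Once each step is defined, no further integrability has to be checked. The characteristics of the result are given by \eqref{eq:image}.

Proposition~\ref{P:no} explains why Tanaka's formula cannot be included. A representing function of Brownian motion can be changed on the zero set of the path without changing the represented process. The local time at zero is carried by exactly that set.

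For $d\ge2$, our answer is complete on the scale of Sobolev spaces of integer order, but not for individual functions. Proposition~\ref{P:no} gives a necessary condition along lines, while Theorem~\ref{T:ito} and Proposition~\ref{P:crit} give sufficient conditions. We do not know an analytic condition that is both necessary and sufficient.

\end{document}
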